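# How many representations force a minimal subbasis?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Erdős and Nathanson proved that an additive basis with at least $3.48\log n$ representations of every large $n$ contains a minimal subbasis. Larsen and Larsen showed that $0.042\log n$ representations do not suffice. We improve both constants: $1.55\log n$ representations do not suffice, and $2.13\log n$ do. For bases whose representation function is $n^{o(1)}$, we show that the exact threshold constant is $1/\log 4$.

## 1. Introduction

For $A\subset\mathbb N$, let $r_A(n)$ count the representations $n=a+a'$ with $a\le a'$ in $A$. The set $A$ is a *basis* if $r_A(n)>0$ for all large $n$. A basis is *minimal* if no proper subset is a basis. Put
$$\kappa(A)=\liminf_{n\to\infty}\frac{r_A(n)}{\log n},\qquad c_*=\sup\{\kappa(A): A\text{ is a basis with no minimal subbasis}\}.$$

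**Previous results.** Erdős and Nathanson [2] proved in 1979 that
$$c_*\le 1/\log(4/3)=3.476\ldots$$
They later showed that no constant lower bound on $r_A$ forces a minimal subbasis [3]. D. Larsen and M. Larsen [9] proved their conjecture that $c_*>0$. By modifying a random set with $r_A(n)\asymp\log n$, they obtained
$$c_*\ge 15/(512\log2)=0.042\ldots$$
Subsequent work treats the relation to decomposability [8] and bases of higher order [11]. To my knowledge, neither bound on $c_*$ has been improved.

**New results.** Our first theorem strengthens the main theorem of [9].

**Theorem 1.** *Let $q=0.52488\ldots$ be the root in $(0,1)$ of $q=(1-q^2)^2$. For every $0<c<1/\log(1/q)=1.5514\ldots$ there is a basis $A$ with no minimal subbasis such that $r_A(n)>c\log n$ for all large $n$.*

The second shows that the Erdős–Nathanson constant is not optimal.

**Theorem 2.** *If $\kappa(A)>1/\log(8/5)=2.1276\ldots$, then $A$ contains a minimal subbasis.*

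Thus
$$1.551<c_*<2.128.$$
The ratio between the upper and lower bounds drops from about $82$ to less than $1.38$. We do not determine $c_*$ itself. We do determine the threshold for *thin* sets, meaning those with $r_A(n)\le n^{o(1)}$.

**Theorem 3.**

(a) *Every thin set with $\kappa(A)>1/\log4=0.7213\ldots$ contains a minimal subbasis.*

(b) *For every $0<c<1/\log4$ there is a basis $A$ with no minimal subbasis such that $c\log n<r_A(n)\ll\log n$ for all large $n$.*

**Methods and credit.** Our constructions use the "fragile integers" of [3] and [9]. These are integers with prescribed representations, and we call them *targets*. In [9], an integer with $s$ chosen representations is protected by one target for each of the roughly $2^s$ ways of destroying them. That method cannot pass $1/\log2=1.44\ldots$. To go further, we use a second kind of target, which forces every subbasis to contain more than half of some test set.

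The positive results use the deletion scheme of [2], which leads to a satisfiability problem. We exploit the fact that a pair of integers has only one sum. This parallels the Erdős–Lovász bound for simple hypergraphs [1] and Scheder's bounds for linear formulas [10].

Notation introduced within a proof is local to that proof. We write $[t]=\{1,\dots,t\}$.

## 2. Two reductions

The first reduction is the criterion used in [9].

**Lemma 4.** *Let $A$ be a basis and $F\subset\mathbb N$. Suppose that each $a\in A$ is a summand of only finitely many elements of $F$. Suppose also that every subbasis $D$ has $r_D(n)\ge2$ for all large $n\notin F$. Then $A$ has no minimal subbasis.*

*Proof.* Removing one element from $D$ lowers each $r_D(n)$ by at most one, and affects only finitely many $n\in F$. The result is still a basis. ∎

For the second reduction, define a *$c$-system* to be a finite set of Boolean variables together with constraints $C_m$, indexed by a set of positive integers, such that:

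- $C_m$ is a disjunction of $\lceil c\log m\rceil$ terms;
- each term is a literal (a *single* term) or a conjunction of literals of two different variables (a *double* term);
- no literal occurs twice in one constraint, and no double term occurs in two constraints.

Suppose $\kappa(A)>c>0$ and $a\in A$. Take $U\ge a$ large, take $z\in A$ large in terms of $U$, and put $n=a+z$. We try to destroy all other representations of $n$.

First delete $n/2$, and delete $n-x$ for each $x\in A\cap[1,U]$ with $x\ne a$. This removes at most $U+1$ elements, all at least $n/2$. Next, for each representation $n=x+x'$ with $U<x<x'$, introduce a variable whose two literals are "keep $x$" and "keep $x'$". The element not kept is deleted.

Every $m>U$ with $m\ne n$ has $\lceil c\log m\rceil$ representations with distinct summands that survive the first deletions. Fix such representations. If one of them involves no literal, then $m$ stays represented. Otherwise they form a constraint $C_m$. These constraints make up a $c$-system $\Gamma(A,a,U,z)$.

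**Lemma 5.** *Let $\mathcal A$ be a class of sets with $\kappa(A)>c$, closed under finite deletions. Suppose that for every $A\in\mathcal A$, every $a\in A$ and every large $U$, the system $\Gamma(A,a,U,z)$ is satisfiable for arbitrarily large $z\in A$. Then every $A\in\mathcal A$ contains a minimal subbasis.*

*Proof.* A satisfying assignment deletes finitely many elements, all greater than $U$. It preserves $A+A$ and leaves $a+z$ as the only representation of $n$.

Let $\sigma:\mathbb N\to\mathbb N$ take every value infinitely often. At step $i$, apply this operation with $a$ the $\sigma(i)$-th smallest element of the current set, and with $U$ larger than all earlier values of $n$. The limiting set $D$ has $D+D=A+A$. Each $a\in D$ occurs in the unique representation of infinitely many integers, so $D$ is minimal. ∎

## 3. Proof of Theorem 2

By Lemma 5 it suffices to prove the following.

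**Proposition 6.** *If $1/\log(8/5)<c<5/2$, there is an $m_0$ such that every $c$-system with all indices at least $m_0$ is satisfiable.*

The constant arises as follows. After one literal of a double term is assigned at random, the term fails with conditional probability $1$ or $1/2$. The mean square of this probability is $5/8$.

### 3.1. A weighted local lemma

The next lemma is a soft form of the Lovász local lemma [1]. Related estimates appear in [6] and [7].

**Lemma 7.** *Let $(h_i)_{i\in I}$ be finitely many nonnegative functions of independent uniform bits, where $h_i$ depends only on the bits in $V_i$. Put $a_i=e^{\eta|V_i|}\mathbb Eh_i$, and suppose $\sum_{i:v\in V_i}a_i\le\eta$ for every bit $v$. Let $\mu$ be the probability measure with density proportional to $\exp(-\sum_Ih_i)$. Then:*

(a) *$\mathbb E_\mu g\le e^{\eta k}\mathbb Eg$ for every $g\ge0$ depending on at most $k$ bits;*

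(b) *$\mathbb E_\mu\exp(\sum_Jh_i)\le\exp(\sum_Ja_i)$ for every $J\subset I$.*

*Proof.* Induct on $|I|$, writing $Z(I)=\mathbb E\exp(-\sum_Ih_i)$. For nonempty $J$, Jensen's inequality and (a) for the family $I\setminus J$ give
$$Z(I)/Z(I\setminus J)\ge\exp\Bigl(-\sum_Ja_i\Bigr).$$
This is (b). For (a), let $J$ consist of the $i$ for which $V_i$ contains one of the $k$ bits. By independence,
$$\mathbb E_\mu g\le\mathbb Eg\cdot Z(I\setminus J)/Z(I)\le e^{\eta k}\mathbb Eg.\qquad∎$$

### 3.2. Weights and invariants

There are finitely many assignments, so we may assume there are finitely many constraints. Define $\varepsilon>0$ by $c\log(8/5)=1+14\varepsilon$. Take $T_1$ large in terms of $\varepsilon$, and $m_0$ large in terms of $T_1$. Then $C_m$ has at most $6\log m\le m^\varepsilon$ literals.

We assign the variables in stages $j=1,2,\dots$. In stage $j$ we use
$$T=T_j,\qquad T_{j+1}=T^{1+\varepsilon/2},\qquad\eta=(\log T)^{-1/2},\qquad\varepsilon_j=\varepsilon/(4j^2).$$

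Given a partial assignment, let $w_m$ and $\phi_m$ be the products of the following factors over the terms of $C_m$.

| State of the term | Factor in $w_m$ | Factor in $\phi_m$ |
|---|---|---|
| single, unassigned | $1/2$ | $1/2$ |
| double, both literals unassigned | $3/4$ | $5/8$ |
| double, one literal true and one unassigned | $1/2$ | $1/4$ |
| some literal false | $1$ | $1$ |
| all literals true | $0$ | $0$ |

Thus $w_m^2\le\phi_m$.

We sometimes *freeze* a term that contains an unassigned variable. Its factors then keep their current values forever. At most $\varepsilon\log m$ terms of $C_m$ will ever be frozen. A variable is *open in $C_m$* if it is unassigned and occurs in an unfrozen term of $C_m$.

When $w_m=0$, the constraint is satisfied and we discard it. Throughout stage $j$, all remaining constraints will have $m\ge T$.

If some further variables are assigned uniformly at random, the new values satisfy
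$$\mathbb Ew_m'\le w_m,\qquad\mathbb E\phi_m'\le\phi_m.\tag{1}$$
The second inequality requires that no unfrozen double term of $C_m$ has both variables assigned afterwards. To prove (1), note that each factor separately keeps its mean and is nonincreasing in its literals. A variable occurs in at most two terms, and then with opposite signs. Now average over the variables one at a time, using that oppositely monotone functions of one bit have nonpositive covariance.

Each remaining constraint is either *active*, with a *level* $\lambda_m\in\{T_j^2,T_{j+1}^2\}$, or *retired*. Its *weight* is
$$f_m=\begin{cases}\lambda_m\,m^{\beta+10\varepsilon}\phi_m&\text{if active},\\ m^\beta w_m&\text{if retired}.\end{cases}$$
Here $\beta\in[\varepsilon,2\varepsilon]$ is a parameter that slowly decreases. The *load* of a variable is the total weight of the constraints in which it is open. We maintain four invariants.

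- **(I1)** No unfrozen double term of an active constraint has both variables assigned.
- **(I2)** $\Psi:=\sum_{m\text{ active}}m^{\beta+11\varepsilon}\phi_m\le1$.
- **(I3)** Every load is at most $1$.
- **(I4)** $w_m\le m^{-\varepsilon}$ for every remaining constraint.

For active constraints, (I4) follows from (I2). By (I4), *every remaining constraint has an open variable*, since otherwise $w_m\ge2^{-\varepsilon\log m}>m^{-\varepsilon}$.

Initially $\beta=2\varepsilon$ and all constraints are active at level $T_1^2$. Since $\phi_m\le m^{-1-14\varepsilon}$, the invariants hold when $m_0$ is large.

**Lemma 8.** *Let $X$ be a set of unassigned variables whose assignment would preserve (I1). Then we can assign $X$ and lower $\beta$ by $8\eta$ while preserving all the invariants, provided $\beta$ stays at least $\varepsilon$.*

*Proof.* Let $f_m'$ be the weight after $X$ is assigned, computed with the old $\beta$. Apply Lemma 7 to $h_m=m^{-7\eta}f_m'$, with $V_m$ the set of variables of $X$ open in $C_m$. By (1),
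$$a_m\le m^{-\eta}f_m\le e^{-1/\eta}f_m\le\eta f_m.$$
So (I3) gives the hypothesis of that lemma. By (1) and Lemma 7(a), the new value of $\Psi$, with $\beta$ lowered, has $\mu$-expectation at most $T^{-2\eta}<1/4$.

Let $J(v,i)$ be the set of $m\in(2^{i-1},2^i]$ such that $v$ is open in $C_m$ before this step. By Lemma 7(b) and (I3),
$$\mu\Bigl(\sum_{m\in J(v,i)}h_m>i\Bigr)\le e^{\eta-i}.$$
For each $i$, at most $6i2^i$ of these sets are nonempty, and all are empty if $2^i<T$. By a union bound, some assignment gives $\Psi\le1$ and $\sum_{J(v,i)}h_m\le i$ for all $v$ and $i$.

The new weights are $m^{-\eta}h_m$. So the constraints in which $v$ was open have total new weight at most
$$\sum_{2^i\ge T}i\,2^{-(i-1)\eta}\ll\eta^{-3}e^{-1/\eta},$$
which is less than $1$. This proves (I3). Every retired constraint had an open variable, so its new weight is at most $1$. This proves (I4). ∎

### 3.3. The procedure

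We use two mutually recursive routines. The first, $\mathrm{Switch}(\mathcal G)$, takes a family of active constraints and has two versions. One *promotes* them to level $T_{j+1}^2$, and the other *retires* them. A member of $\mathcal G$ is *waiting* until it is switched by this call, or is discarded, or is retired by a nested call.

**Switch$(\mathcal G)$.** While some member is waiting, perform the following round.

1. Let $f_m^*$ be the weight that a waiting member would have after switching. Let $Y$ be the set of variables $v$ for which $\sum f_m^*>1$, summed over the waiting members in which $v$ is open.
2. For each waiting member in which at most $\varepsilon_j\log m$ unfrozen terms involve $Y$, freeze those terms and switch the member.
3. Lower $\beta$ by $8\eta$ and call $\mathrm{Assign}(Y)$.

**Assign$(X)$.** Here $X$ is a set of unassigned variables. If it is empty, do nothing. Otherwise:

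1. Permanently *mark* the variables of $X$.
2. Let $\mathcal G_X$ consist of the active constraints with an unfrozen double term whose variables are both marked, at least one of them lying in $X$. Retire these constraints by $\mathrm{Switch}(\mathcal G_X)$.
3. Assign the still unassigned variables of $X$ by Lemma 8.

**Stage $j$.** Promote all active constraints by Switch. Then call Assign on the set of open variables of all remaining constraints with $m<T_{j+1}$.

After stage $j$, no constraint with $m<T_{j+1}$ has an open variable, so all such constraints have been discarded. Proposition 6 therefore follows once we show that each stage terminates and preserves the invariants.

*The invariants.* Step 2 of Switch raises each load by at most $1$, because switched constraints have no open variable in $Y$. Lowering $\beta$ multiplies each weight by at most $T^{-8\eta}\le1/2$, which restores (I3). The other invariants are preserved. A constraint is switched at most twice per stage, so at most $2\sum_j\varepsilon_j\log m<\varepsilon\log m$ of its terms are ever frozen.

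Suppose step 3 of $\mathrm{Assign}(X)$ would violate (I1), through a term on the variables $v\in X$ and $v'$. Then $v'$ is marked. If it was marked when $\mathcal G_X$ was formed, the constraint belonged to $\mathcal G_X$. Otherwise $v'$ was marked by a nested call $\mathrm{Assign}(Y)$, and the constraint belonged to $\mathcal G_Y$. In either case it is no longer active, a contradiction. So Lemma 8 applies.

*The number of rounds.* A member that remains waiting after a round has had more than $\varepsilon_j\log m$ literals assigned during that round. Hence each call of Switch has at most $6/\varepsilon_j+1$ rounds.

*The depth of the recursion.* Assume that so far
$$\beta\ge\varepsilon\quad\text{and at most }T^{2+2\varepsilon}\text{ variables are marked}.\tag{2}$$
In a promotion round, (I2) gives
$$|Y|\le\sum m^\varepsilon f_m^*\le T_{j+1}^2=T^{2+\varepsilon}.$$
The set assigned at the end of the stage also has size at most $T^{2+\varepsilon}$.

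Now consider a round of $\mathrm{Switch}(\mathcal G_X)$. Two variables support at most four double terms, and each double term occurs in at most one constraint. Therefore
$$|\mathcal G_X|\le4|X|T^{2+2\varepsilon}.$$
Each waiting member still has an open variable $v\in X$, in the term that placed it in $\mathcal G_X$. Indeed, a nested call that assigned $v$ would first have retired this member. So (I3) gives $\sum f_m\le|X|$, where this sum and those below run over the waiting members. Also $f_m\ge T^{2+5\varepsilon}m^{6\varepsilon}\phi_m$. By Cauchy–Schwarz,
$$|Y|\le\sum m^{3\varepsilon}w_m\le|\mathcal G_X|^{1/2}\Bigl(\sum m^{6\varepsilon}\phi_m\Bigr)^{1/2}\le2|X|T^{-3\varepsilon/2}\le|X|T^{-\varepsilon}.$$
Hence nonempty calls of Assign are nested to depth at most $2/\varepsilon+2$.

It follows that stage $j$ has at most $(Kj)^K$ rounds and calls, where $K=K(\varepsilon)$. The number of variables marked through stage $j$ is then at most $j(Kj)^KT_j^{2+\varepsilon}$. The total decrease of $\beta$ is at most $\sum_j8(Kj)^K(\log T_j)^{-1/2}$. Since $\log T_j=(1+\varepsilon/2)^{j-1}\log T_1$, these quantities are less than $T_j^{2+2\varepsilon}$ and $\varepsilon$ respectively when $T_1$ is large.

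By induction along the procedure, (2) never fails. This proves Proposition 6 and Theorem 2. ∎

## 4. A finite configuration

Theorem 1 rests on the following lemma. Its point is that $q$ may exceed $1/2$, so that $\mathcal S$ has far fewer than $2^s$ members.

**Lemma 9.** *Fix $0<q<1$ and $\lambda>\log\frac1{1-q^2}$. Let $t$ be a large integer and $s=t^{64}$. There are sets $P=P'\sqcup P''$ and $F$ of integers of absolute value at most $e^{(2\lambda+o(1))t}$, and a family $\mathcal S$ of at most $q^{-s}e^{o(s)}$ subsets of $P$ of size $s$, such that:*

(i) *each $m\in F$ has exactly $t$ representations in $P$, each with one summand in $P'$ and one in $P''$;*

(ii) *every $D\subset P$ with $F\subset D+D$ contains a member of $\mathcal S$.*

*Proof.* Put
$$\ell=\lceil t^{1/4}\rceil,\quad L=\lceil e^{t^{3/4}}\rceil,\quad k=\lceil t^{2/3}\rceil,\quad g=t^{33},\quad h=\lceil st^{-1/8}\rceil,$$
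$$U=\lceil e^{\lambda t}\rceil,\qquad R=2hULt.$$
Each *column* $u\in[U]$ will receive a word $\psi(u)\in[\ell]^t$. Each *row* $r\in[R]$ will receive a word $\chi(r)\in[L]^t$.

We first work in $\mathbb Z^5$. Let $P'$ and $P''$ consist respectively of the points
$$x(r,i,a)=(r,0,i,a,-\chi_i(r)),\qquad y(u,i,b)=(0,u,-i,-\psi_i(u),b),$$
where $i\in[t]$, $a\in[\ell]$ and $b\in[L]$. Let $F$ consist of all points $(r,u,0,0,0)$. The representations of such a point are exactly
$$x(r,i,\psi_i(u))+y(u,i,\chi_i(r)),\qquad i\in[t].$$
The linear mixed-radix map to $\mathbb Z$ with radices $5R,5U,5t,5\ell,5L$ is injective on $P\cup(P+P)$. This gives (i) and the size bound. From now on we identify points with their labels, which do not depend on the words.

**Tests.** A *column test* is a set $\{y(u,i,b):u\in\Omega,\ b\in B\}$, with $i$ fixed and $|\Omega|=|B|=g$. Partition the rows into groups of size $2h$. A *row test* is obtained by choosing $h$ rows from one group and an index $i_r$ for each, and taking all the points $x(r,i_r,a)$.

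The number of tests is at most $t(UL)^g+R(4t)^h=e^{o(s)}$. Each has size at least $st^{1/8}$. Call $D$ *sparse* if $|D\cap T|\le q|T|$ for every test $T$. We choose the words so that no sparse $D$ has $F\subset D+D$.

**The column words.** A *pattern* is a sequence $E=(E_1,\dots,E_t)$ of subsets of $[\ell]$, each of size at most $q\ell$. For a pattern $E$ and a set $J\subset[t]$ with $|J|\le k$, put
$$I(u)=\{i:\psi_i(u)\in E_i\},\qquad\Omega_J=\{u:I(u)\cap J=\emptyset\},\qquad W_J=\sum_{u\in\Omega_J}(1-q)^{|I(u)|}.$$
For independent uniform words $\psi(u)$, the quantity $W_J$ is a sum of independent variables in $[0,1]$. Its mean is at least $U(1-q^2)^t(1-q)^k\ge e^{\delta t}$, for some fixed $\delta>0$. There are at most $2^{\ell t+t}$ pairs $(E,J)$. By Chernoff's inequality we can fix the column words so that
$$W_J>gt^2\quad\text{for all }E\text{ and }J.\tag{3}$$

**The row words.** Fix $D''\subset P''$ with density at most $q$ on every column test, and fix a pattern $E$. Call a word $b\in[L]^t$ *safe for $E$* if every column $u$ has an index $i\in I(u)$ with $y(u,i,b_i)\in D''$. We bound the probability that a uniform word is safe.

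Reveal $b_1,\dots,b_t$ in order. Let $\Omega_J^i$ consist of the $u\in\Omega_J$ such that $y(u,j,b_j)\notin D''$ for all $j\in I(u)$ with $j\le i$. Put
$$W_J^i=\sum_{u\in\Omega_J^i}(1-q)^{|I(u)\cap(i,t]|}.$$
Thus $W_J^0=W_J$ and $W_J^t=|\Omega_J^t|$.

Before revealing $b_i$, split the columns $u\in\Omega_J^{i-1}$ with $i\in I(u)$ into at most $t$ classes, according to $|I(u)\cap(i,t]|$. Call $b_i$ *bad* if, for some $J$ and some class $\Omega$ with $|\Omega|\ge g$, more than $q|\Omega|$ of the points $y(u,i,b_i)$ with $u\in\Omega$ lie in $D''$.

Each class accounts for fewer than $g$ bad values, since otherwise averaging gives a column test of density greater than $q$. So the conditional probability that $b_i$ is bad is at most $gt(t+1)^k/L\le L^{-1/2}$.

If $b_i$ is not bad, each class of size at least $g$ retains at least a proportion $1-q$ of its columns. The contribution of each retained column is divided by $1-q$. Each smaller class loses at most $g$ in total. Hence $W_J^i\ge W_J^{i-1}-gt$. If $i\in J$, then $W_J^i=W_J^{i-1}$ whatever $b_i$ is.

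If at most $k$ coordinates of $b$ are bad, take $J$ to be their set of indices. Then (3) gives $W_J^t>0$, so $b$ is not safe. Consequently, the probability that $b$ is safe for some pattern is at most
$$2^{\ell t}\,2^t\,L^{-k/2}\le1/16,$$
because $k\log L\ge t^{17/12}$ while $\ell t\ll t^{5/4}$.

Choose the row words independently and uniformly. The probability that at least half of them are safe for some pattern is at most $2^R16^{-R/2}=2^{-R}$. There are at most $2^{ULt}<2^R$ sets $D''$. So we can fix the row words such that this happens for no $D''$.

Now suppose $D$ is sparse and $F\subset D+D$. By the row tests, for at least half of the rows $r$ the sets $E_i=\{a:x(r,i,a)\in D\}$ form a pattern. For each such row, $\chi(r)$ is safe for that pattern with $D''=D\cap P''$. This is a contradiction.

**The family $\mathcal S$.** We have shown that every $D$ with $F\subset D+D$ has density greater than $q$ on some test $T$. A random $s$-subset of $T$ lies in a given set of density greater than $q$ with probability at least
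$$p=(q-t^{-1/8})^s=q^se^{-o(s)}.$$
Choose $\lceil|T|/p\rceil$ such subsets independently. Since $2^{|T|}e^{-|T|}<1$, for some choice every subset of $T$ of density greater than $q$ contains one of them. Let $\mathcal S$ be the union of these families over all tests. ∎

## 5. Proof of Theorem 1

Let $q=(1-q^2)^2$, and fix $\lambda,\gamma$ with $\log(1/q)<2\lambda<\gamma<1/c$. Lemma 9 applies to this $q$ and $\lambda$. Put
$$t_k=2^{2^k},\qquad X_k=\lceil e^{\gamma t_k}\rceil,\qquad Q_k=900X_{k-1},\qquad H_k=\Bigl\lfloor\frac{X_k}{10^{11}Q_k}\Bigr\rfloor.$$
Then $t_k^{64}=t_{k+6}$ and $H_k=e^{(\gamma+o(1))t_k}$.

Let $\mathcal R$ be the set of positive integers congruent to $0$, $1$ or $3$ modulo $9$. Sums of two elements of $\mathcal R$ have residues $0,1,2,3,4,6$. Since $\{0,1,2,3,4,6\}+\{5,7,8\}=\mathbb Z/9\mathbb Z$, for each $\nu\in\{0,\dots,8\}$ we can choose $e_\nu',e_\nu''\in\{0,\dots,8\}$ with
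$$\nu-e_\nu',\ \nu-e_\nu''\in\{0,1,3\},\qquad e_\nu'+e_\nu''\in\{5,7,8\}\pmod9.$$

### 5.1. The construction

We proceed in stages $k\ge k_0$, with $k_0$ large. Stage $k$ has two parts.

*Nine configurations.* Apply Lemma 9 with $t=t_k$. Its integers lie in $[-H_k,H_k]$. For each $\nu$, make a copy by the maps
$$\begin{aligned}p&\mapsto Q_k(p+10^{\nu+1}H_k)+e_\nu'&&(p\in P'),\\ p&\mapsto Q_k(p+10^{\nu+1}H_k)+e_\nu''&&(p\in P''),\\ m&\mapsto Q_k(m+2\cdot10^{\nu+1}H_k)+e_\nu'+e_\nu''&&(m\in F).\end{aligned}$$
Denote the images of $P$, $F$ and $\mathcal S$ by $P_{k,\nu}$, $F_{k,\nu}$ and $\mathcal S_{k,\nu}$.

*Clauses.* In §5.2 we specify a family of at most $H_k$ subsets of $B\cap[1,Q_{k-3}]$, called *clauses*. The set $B$ is defined below. Give each clause $C$ its own target $m_C=Q_k(10^{10}H_k+i)+5$, with $1\le i\le H_k$.

Let $G_k$ be the union of the sets $P_{k,\nu}$ and $m_C-C$. Let $F_k$ consist of the elements of the sets $F_{k,\nu}$ and the numbers $m_C$. Both $G_k$ and $F_k$ lie in $[Q_k,X_k]$. Let $Z_k$ be the set of integers in $[Q_k/2,X_k]$ within $2Q_{k-3}$ of a multiple of $Q_k$, so that $G_k\subset Z_k$. Write $G_{<k}=\bigcup_{j<k}G_j$, and define
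$$B=\mathcal R\setminus\bigcup_k\bigl(Z_k\cup(F_k-G_{<k})\bigr),\qquad A=B\cup\bigcup_kG_k,\qquad F=\bigcup_kF_k.$$
Stage $k$ changes nothing outside $[Q_k/2,X_k]$. In particular, $B\cap[1,Q_{k-3}]$ is known before stage $k$.

**Claim 1.** *The representations in $A$ of $m\in F_{k,\nu}$ are its $t_k$ representations in $P_{k,\nu}$. Those of $m_C$ are $x+(m_C-x)$ with $x\in C$.*

*Proof.* Let $m=a+a'\in F_k$. By the residue of $m$ modulo $9$, the summands are not both in $B$. If one lies in $G_{<k}$, the other is outside $B$ and exceeds $X_{k-1}$, so it lies in $G_k$. We may therefore assume $a\in G_k$.

Call the integer nearest to $x/Q_k$ the *index* of $x$. If $a$ and $m$ have the same index, then $m=m_C$ and $a\in m_C-C$ for some clause $C$.

Otherwise $a'\in Z_k$, so $a'\in G_k$, and the indices of $a$ and $a'$ sum to that of $m$. Indices in $G_k$ lie within $H_k$ of $10^iH_k$ for some $1\le i\le10$. The index of $m$ lies within $H_k$ of $2\cdot10^{\nu+1}H_k$ or of $10^{10}H_k$. This forces $m\in F_{k,\nu}$ and $a,a'\in P_{k,\nu}$ for a single $\nu$. Now apply Lemma 9(i). ∎

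**Claim 2.** *Let $k\ge k_0+2$ and $n\in[Q_k/3,Q_{k+1}/3)\setminus F$, with $n\equiv\nu\pmod9$. There is $j=j(n)\in\{k-2,k-1\}$ such that $n-p\in B$ for all but at most two $p\in P_{j,\nu}$.*

*Proof.* For either choice of $j$, each $n-p$ lies in $\mathcal R\cap(X_{k-1},Q_{k+1}/2)$. So only stage $k$ can exclude it from $B$.

Distinct points of $P_{j,\nu}$ differ by between $Q_j/2$ and $X_j$. Hence a translate of $\pm P_{j,\nu}$ meets each of $Z_{j+1}$ and $Z_{j+2}$ at most once. In particular, $n-p\in Z_k$ for at most one $p$.

If $n-p\in m-G_{<k}$ with $m\in F_k$, then $|m-n|\le X_{k-1}$. At most one $m\in F_k$ is this close to $n$. If there is none, either $j$ works. Otherwise put $d=m-n\ne0$. We need $p+d\in G_{<k}$ for at most one $p$.

If $|d|<Q_{k-1}/2$, take $j=k-1$. No other point of $G_{<k}$ is within $Q_{k-1}/2$ of a point of $P_{k-1,\nu}$, so there is no such $p$.

If $|d|\ge Q_{k-1}/2$, take $j=k-2$. Then $p+d$ is negative or exceeds $X_{k-2}$. So $p+d\in G_{<k}$ implies $p+d\in G_{k-1}\subset Z_{k-1}$, which holds for at most one $p$. ∎

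### 5.2. The clauses and the conclusion

For each $n$ as in Claim 2, with $j=j(n)$, each $S\in\mathcal S_{j,\nu}$ and each $p_0\in S$, make
$$C=\bigl(n-(S\setminus\{p_0\})\bigr)\cap B$$
a clause of stage $j+6$. Since $n<Q_{j+3}$, it lies in the required range and depends only on earlier stages. It has at least $t_{j+6}-3$ elements, all greater than $n/2$.

With $s=t_{j+6}$, the number of clauses of stage $j+6$ is at most
$$Q_{j+3}\cdot s\cdot q^{-s}e^{o(s)}\le H_{j+6},$$
because $\log(1/q)<\gamma$. This completes the construction.

For $m\in F_k$, Claim 1 gives $r_A(m)\ge t_k-3>c\log X_k\ge c\log m$, since $c\gamma<1$. For large $n\notin F$, Claim 2 gives
$$r_A(n)\ge|P_{j,\nu}|-2\ge t_{j+6}-2>c\log n.$$

It remains to check the hypotheses of Lemma 4. By Claim 1, the least summand of $m\in F$ tends to infinity with $m$. Let $D$ be a subbasis and let $n\notin F$ be large, with $j$ and $\nu$ as above. Since $F_{j,\nu}\subset D+D$, Claim 1 and Lemma 9(ii) show that $D$ contains some $S\in\mathcal S_{j,\nu}$.

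If $r_D(n)\le1$, there is $p_0\in S$ such that $n-(S\setminus\{p_0\})$ is disjoint from $D$. The corresponding clause $C$ is then disjoint from $D$, so $m_C\notin D+D$. Since $m_C>n$, this is impossible for large $n$. Hence $r_D(n)\ge2$, and Lemma 4 finishes the proof. ∎

## 6. Proof of Theorem 3

### 6.1. Part (a)

Fix $1/\log4<c<\kappa(A)$ and write $c\log2=\frac12+\delta$. We apply Lemma 5 to the class of thin sets with $\kappa>c$.

A thin set satisfies $|A\cap[1,x]|\le x^{1/2+o(1)}$. So there are arbitrarily large $z\in A$ with $A\cap[z-z^{1/3},z)=\emptyset$. For such $z$, let $S$ be the set of integers serving as literals in $\Gamma(A,a,U,z)$. Then $|S|\le2r_A(a+z)\le z^{o(1)}$. Each $x\in S$ exceeds $z^{1/3}$, because $a+z-x$ is an element of $A$ below $z$.

Assign the variables uniformly at random. Every constraint has its index in $S+A$. By (1), $C_m$ fails with probability at most $(3/4)^{c\log m}$. If $m\notin S+S$, all its terms are single, and the bound improves to $2^{-c\log m}=m^{-1/2-\delta}$. So the expected number of failures is at most
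$$|S|^2z^{-c\log(4/3)/3}+|S|\,z^{-\delta/6}\sum_{y\in A}y^{-1/2-\delta/2}=o(1).$$
The system is therefore satisfiable, and Lemma 5 applies. ∎

### 6.2. Part (b)

A *Sidon set* is a set in which every integer has at most one representation. We use the classical fact [5] that the largest Sidon subset of an interval of $x$ integers has size $\asymp\sqrt x$.

Fix an integer $b>5/(1-c\log4)$. For $k\ge2$ put
$$N_k=2^{b^k},\qquad Q_k=N_{k-1}^3,\qquad s_k=\lceil c\log N_k\rceil+2.$$
Choose a Sidon set $\Sigma_k\subset[1,N_k/(2Q_k)]$ of size $\asymp N_k^{1/2-3/(2b)}$. The targets are the elements of $F_k=N_k+Q_k\Sigma_k$, and we put $F=\bigcup F_k$.

Let $Z_k$ be the set of integers in $[Q_k/2,2N_k]$ within $2N_{k-1}$ of a multiple of $Q_k$. The set $Z=\bigcup Z_k$ has density zero.

Form $B_0$ by including each $x\notin Z$ independently with probability $p(x)=\min(1,10b\sqrt{\log x/x})$. Obtain $B$ by deleting each $x\in B_0$ for which some $y\in B_0$ has $y\le x$ and $x+y\in F$. Thus $B+B$ misses $F$. Finally, define the deterministic sets
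$$W_n=\bigcup_k\{x\ge Q_k/2:\ n-x\in F_k-[N_{k-1}]\}.$$

**Claim 3.** *Almost surely, for all large $n$:*

(i) *$r_{B_0}(n)\ll\log n$ and $|B_0\cap W_n|\ll\log n$;*

(ii) *if $n\notin F$, then $n$ has at least $b^2\log n$ representations in $B\cap[n/3,2n/3]$ with distinct summands.*

*Proof.* We have $\mathbb Er_{B_0}(n)\ll\log n$. By the Sidon bound, the $k$-th set in the definition of $W_n$ has
$$O\bigl(N_{k-1}\sqrt{d/Q_k}\bigr)=O\bigl(\sqrt{d/N_{k-1}}\bigr)$$
elements in a dyadic interval $[d,2d)$. It meets $O(\log N_k)$ such intervals. Hence
$$\mathbb E|B_0\cap W_n|\ll\sqrt{\log n}\sum_k\frac{\log N_k}{\sqrt{N_{k-1}}}\ll\sqrt{\log n}.$$
Chernoff's inequality and the Borel–Cantelli lemma give (i).

The expected number of representations $n=x+(n-x)$ in $B_0$ with $n/3\le x<n/2$ is at least $(100/6-o(1))b^2\log n$. By the same tools, there are almost surely at least $7b^2\log n$ of them for all large $n$. We show that only $O(1)$ are lost in passing to $B$ when $n\notin F$.

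With $x\in[n/3,2n/3]$ and $x\ne n/2$, consider the following families:

- the triples $\{x,n-x,y\}$ with $y<x$ and $x+y\in F$, where $y\ne n-x$ because $n\notin F$;
- for each fixed $y\le n$, the pairs $\{x,n-x\}$ with $x+y\in F$;
- the pairs $\{x,n-x\}$ with $2x\in F$.

The expected number of these triples in $B_0$ is at most
$$|F\cap[1,2n]|\;p(n/3)^2\sum_{y\le n}p(y)\le n^{-3/(2b)+o(1)}\le n^{-1/b}.$$
The bound $n^{-1/b}$ also holds for each family of pairs. As in the disjointness lemma of Erdős and Tetali [4], independence shows that a given family has $h=3b$ disjoint members in $B_0$ with probability at most $(n^{-1/b})^h=n^{-3}$. Almost surely, for all large $n$, none of the $n+2$ families does.

Then some set of at most $3h$ integers meets all the triples in $B_0$. Each of these integers is a summand in at most one representation of $n$, and plays the role of $y$ for at most $h$ representations. So at most $3h(h+1)+h$ representations are lost. This proves (ii). ∎

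Fix such a set $B_0$, and take $k_0$ large. For $k\ge k_0$ and each $n\in(N_{k-2},N_{k-1}]\setminus F$, fix $s_k$ of the representations in (ii). This is possible because $s_k\le cb^2\log n+3$. A *clause* of stage $k$ consists of one summand from each of all but one of the representations fixed for some such $n$. By the choice of $b$, the number of clauses is at most
$$N_{k-1}s_k2^{s_k}=N_k^{1/b+c\log2+o(1)}<|F_k|.$$
Choose a surjection $m\mapsto C_m$ from $F_k$ onto the clauses, and set
$$Y_k=\bigcup_{m\in F_k}(m-C_m)\subset(N_k,3N_k/2],\qquad A=B\cup\bigcup_{k\ge k_0}Y_k.$$

*Representations of the targets.* Let $m\in F_k$ with $k\ge k_0$. The summands in a representation of $m$ are not both in $B$. If one lies in $Y_j$ with $j<k$, the other lies in $Z_k$, and hence in $Y_k$. So one summand has the form $m'-x$, with $m'\in F_k$ and $x\in C_{m'}$.

If $m'\ne m$, the other summand $m-m'+x$ is negative or lies in $Z_k\cap(2N_{k-1},N_k)$, which misses $A$. So the representations of $m$ are exactly $x+(m-x)$ with $x\in C_m$, and $r_A(m)=s_k-1>c\log m$. Claim 3(ii) gives the required lower bound outside $F$.

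*No minimal subbasis.* The least summand of a target tends to infinity. Suppose $D\subset A$ and $r_D(n)\le1$ for a large $n\notin F$. Then some clause belonging to $n$ misses $D$, so a target greater than $n$ is not in $D+D$. If $D$ is a basis, this happens for only finitely many $n$. So Lemma 4 applies.

*The upper bound.* By Claim 3(i), it suffices to count representations $n=y+x$ with $y\in m-C_m$ for some $m\in F_k$, where $k$ is taken as large as possible. There are three cases.

1. If $x<Q_k/2$, then $n$ determines $k$ and $m$. This gives at most $s_k$ representations.
2. If $x\in m'-C_{m'}$ with $m'\in F_k$, then $n$ determines $k$ and $m+m'$. By the Sidon property it determines $\{m,m'\}$. This gives at most $2s_k$ representations.
3. Otherwise $x\in B_0\cap W_n$.

In the first two cases $s_k\ll\log n$, and the third is covered by Claim 3(i). Hence $r_A(n)\ll\log n$. ∎
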